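# Pruning Nondeterministic Tree Automata: One-Sided Inclusions and a Classification of Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almeida, Holík and Mayr gave four conditions under which dominated transitions can be removed from a tree automaton without changing its language. We prove one theorem that contains all four under weaker hypotheses. The branches on one side of a transition need only be compared by language, and simulation can be replaced by trace inclusion that respects a freely chosen preorder on states. The second improvement also applies to word automata and Büchi automata.

We then determine exactly which pruning rules built from simulations and trace inclusions are correct, allowing a different relation at each argument position and arbitrary unions of rules. We give a corresponding criterion for upward quotienting. Polynomial-time approximations of the new relations reduce a family of automata with $2N+1$ states to three states, although the earlier pruning, quotienting and saturation rules leave this family unchanged.

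## 1 Introduction

**Background.** Exact minimization of nondeterministic automata is intractable, so tools rely on partial reductions. Quotienting merges equivalent states, and pruning deletes a transition when a better one exists. Pruning by simulation appears in the work of Bustan and Grumberg [6]. Clemente and Mayr [3] developed it for words, using combinations of forward and backward simulations and trace inclusions. Simulations and quotients for tree automata were studied in [4,5].

**Automata reduction.** The closest earlier work is that of Almeida, Holík and Mayr [1]. They compare the sources of two transitions by an upward relation and the targets by a downward relation. The upward relation has a parameter, which compares the branches hanging off the path to the root. Their two main theorems show that pruning is correct with
$$P(\sqsubset^{up}(W),\subseteq^{dw})\qquad\text{and}\qquad P(\subseteq^{up}(\sqsubseteq^{dw}),\sqsubset^{dw}),$$
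where $W$ is the identity or, more generally, a *downup-relation*. Two further theorems treat equal sources and equal targets. Their counterexamples show that the parameter cannot be enlarged to language inclusion. Already for words, strict trace inclusion cannot be used in both directions, and a union of correct pruning relations can be incorrect [3]. Almeida [2] later added saturation, where the parameter of the upward relation is again the identity.

**Our contribution.** These results treat all side branches alike. We show that much can be gained by treating them differently.

1. Theorem 1 generalizes all four pruning theorems of [1]. In particular, both displayed relations remain correct if all branches to the right of the path are compared by language inclusion. The theorem also weakens the simulation hypothesis, and it extends to Büchi automata (Theorem 2).
2. Theorem 3 gives a necessary and sufficient condition for the correctness of any union of position-dependent pruning relations built from identity, simulation and trace inclusion.
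3. Theorem 4 enlarges the upward relation allowed for quotienting in [1] and for saturation in [2]. Theorem 5 gives the exact condition for position-dependent upward quotienting.
4. Section 6 gives polynomial-time approximations. Section 7 shows that the gain in the number of states is unbounded, for trees and for words.

Our positive proofs select a lexicographically maximal run. Ordering runs in this way is a known technique, see for example [8], and the proof of Theorem 3 in [1] orders them level by level. We use a depth-first traversal that inspects every node twice.

## 2 Trees and Tree Automata

**Trees.** Let $\Sigma$ be a finite ranked alphabet. A symbol of rank $n$ has *positions* $1,\dots,n$. A *tree* is a partial map $t:\{1,2,\dots\}^*\to\Sigma$ with finite prefix-closed domain, such that $vi\in dom(t)$ only if $i$ is a position of $t(v)$. If $i$ is a position of $t(v)$ and $vi\notin dom(t)$, then $vi$ is *dangling*. The empty tree has a dangling root. A tree without dangling nodes is *closed*.

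Smaller positions are said to be to the *left*. The positions of each symbol can be renumbered, so our results hold for any choice of a linear order on the positions of each symbol.

**Tree automata, top-down.** An automaton $A=(\Sigma,Q,\delta,I)$ has finitely many states, initial states $I$, and transitions $p\to a(r_1,\dots,r_n)$, where $n\ge0$ is the rank of $a$. We call $p$ the *source* and the $r_j$ the *targets*. Leaf transitions have no targets, so we do not need the auxiliary final state of [1].

A *run* on $t$ labels the nodes of $t$, including the dangling ones, with states, and follows a transition at each node of $dom(t)$. It is a run *from* its root label, and it is *accepting* if that label is in $I$. Let $D(q)$ be the set of closed trees with a run from $q$, and let $L(A)=\bigcup_{q\in I}D(q)$.

## 3 Simulations and Trace Inclusions

The strict part of a preorder $R$ is $R^<=R\setminus R^{-1}$. We also write $\prec,\sqsubset,\subset$ for the strict parts of $\preceq,\sqsubseteq,\subseteq$. The *full* preorder $Q\times Q$ has an empty strict part.

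**Downward relations.** We write $p\subseteq^{dw}q$ if $D(p)\subseteq D(q)$. Downward simulation $\sqsubseteq^{dw}$ is the largest relation such that, if $p\sqsubseteq^{dw}q$, each transition $p\to a(\vec r)$ is matched by some $q\to a(\vec r\,')$ with $r_j\sqsubseteq^{dw}r'_j$ for all $j$.

**Upward relations.** A *side pattern* $S$ gives a relation $S_a(i,j)$, contained in $\subseteq^{dw}$, for each symbol $a$ and distinct positions $i,j$. It is *standard* if every entry is one of $id$, $\sqsubseteq^{dw}$, $\subseteq^{dw}$.

An *upward step* goes from the $i$-th target of a transition $p\to a(\vec r)$ to its source. It is *matched* by the step from the $i$-th target of $p'\to a(\vec r\,')$ if $r_j\,S_a(i,j)\,r'_j$ for all $j\ne i$.

- Upward simulation $\sqsubseteq^{up}(S)$ is the largest relation such that, for each related pair $(q,q')$, we have $q\in I\Rightarrow q'\in I$, and each upward step from $q$ is matched by one from $q'$ with related sources.
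- Upward trace inclusion $q\subseteq^{up}(S)\,q'$ holds if each sequence of upward steps from $q$ is matched by a sequence from $q'$ that is in $I$ whenever the first one is.

For standard $S$ both relations are preorders. If all entries equal $R$, we obtain the relations $\sqsubseteq^{up}(R)$ and $\subseteq^{up}(R)$ of [1].

**Ordered inclusion.** Let $\preceq$ be any preorder on $Q$. We write $p\subseteq^{dw}_{\preceq}q$ if, for each run $\pi$ from $p$ on a closed tree, there is a run $\pi'$ from $q$ on that tree with $\pi(u)\preceq\pi'(u)$ at every node $u$.

This relation is reflexive, and it equals $\subseteq^{dw}$ if $\preceq$ is full. It contains $\sqsubseteq^{dw}$ whenever $\preceq$ does. Unlike in a simulation, the choice of $\pi'$ may depend on all of $\pi$.

**One-sided inclusion.** A *one-sided context* is a tree with a distinguished dangling node $v$, the *hole*, whose other dangling nodes are exactly the left siblings of the prefixes of $v$. Prefixes of $v$ include $v$ itself. Thus all branches to the right of the path are closed trees.

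**Definition 1.** We write $p\subseteq^{ctx}_{\preceq}(R)\,q$ if, for each accepting run $\pi$ on a one-sided context with $p$ at the hole $v$, there is an accepting run $\pi'$ on that context such that

1. $\pi'(v)=q$,
2. $\pi(w)\,R\,\pi'(w)$ at every other dangling node $w$, and
3. $\pi(u)\preceq\pi'(u)$ at every prefix $u$ of $v$.

We omit $\preceq$ when it is full. The states in the right branches are not compared at all.

**Lemma 1.** Suppose that $R$ contains $S_a(i,j)$ whenever $j<i$. Then $\subseteq^{up}(S)$ is contained in $\subseteq^{ctx}(R)$. If moreover $\preceq$ contains $\sqsubseteq^{up}(S)$, then $\sqsubseteq^{up}(S)$ is contained in $\subseteq^{ctx}_{\preceq}(R)$.

*Proof.* Match the upward steps from the hole to the root. The new root state is initial, and the new left siblings are $R$-larger. The new right siblings have larger languages, so they accept the same closed branches. With a simulation, corresponding states on the path remain related. ∎

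## 4 Transition Pruning Techniques

Given $P\subseteq\delta\times\delta$, we say that $\tau'$ *dominates* $\tau$ if $\tau\,P\,\tau'$. Pruning deletes all dominated transitions simultaneously. The relation $P$ is *good for pruning* (GFP) if this preserves the language. Every subrelation of a GFP relation is GFP.

As in [1], $P(X,Y)$ compares transitions with the same symbol, using $X$ on sources and $Y$ on targets. A strict $Y$ requires all targets to increase weakly and at least one to increase strictly.

**Theorem 1.** Let $\preceq_1,\preceq_2$ be arbitrary preorders on $Q$, and let $M$ be the relation $\subseteq^{dw}_{\preceq_1\cap\preceq_2}$. Let $P$ relate $p\to a(\vec r)$ to $p'\to a(\vec r\,')$ if
$$p\subseteq^{ctx}_{\preceq_1}(M)\,p',\qquad r_j\subseteq^{dw}r'_j\ \text{ for all }j,$$
and at least one of the following holds:

- **(a)** $p\prec_1p'$;
- **(b)** for some $i$, $r_i\prec_1r'_i$, and $r_j\,M\,r'_j$ for all $j<i$;
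- **(c)** for some $i$, $r_i\prec_2r'_i$, and $r_j\,M\,r'_j$ for all $j\le i$;
- **(d)** $p\prec_2p'$, and $r_j\,M\,r'_j$ for all $j$.

Then $P$ is GFP.

*Proof.* Let $t\in L(A)$. Traverse $t$ depth first, from left to right. Each node gives an *entry* event before its children are traversed, and an *exit* event afterwards. Compare two runs at the entry of $u$ by applying $\preceq_1$ to their states at $u$, and at the exit of $u$ by applying $\preceq_2$.

Put $\pi<\pi'$ if $\pi'$ is strictly larger at some event and weakly larger at all earlier events. This relation is irreflexive. It is transitive, because the earlier of two witnessing events is a witness for the composition. There are finitely many accepting runs on $t$, so we can choose a maximal one, $\pi$.

Suppose that at a node $v$ the run $\pi$ uses a transition $p\to a(\vec r)$ dominated by $p'\to a(\vec r\,')$. We build another accepting run $\pi'$ on $t$.

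Cut off the subtree at $v$ and the subtrees at the left siblings of its prefixes. This leaves a one-sided context, on which Definition 1 gives an accepting run $\pi'$ with $\pi'(v)=p'$. At the left siblings, $\pi'$ is $M$-larger than $\pi$. Hence it extends to their subtrees so that it is pointwise larger in both preorders. At $v$, use the dominating transition. Since $r_j\subseteq^{dw}r'_j$, the run extends to the subtree at each $vj$. Whenever $r_j\,M\,r'_j$, choose this extension pointwise larger in both preorders.

Each event up to and including the entry of $v$ is either the entry of a prefix of $v$ or an event in one of the left subtrees. So $\pi'$ is weakly larger at all these events. It remains weakly larger until the following event, at which it is strictly larger:

- the entry of $v$ in case (a);
- the entry of $vi$ in case (b);
- the exit of $vi$ in case (c);
- the exit of $v$ in case (d).

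Thus $\pi<\pi'$, a contradiction. So $\pi$ survives pruning. ∎

**Remark 1.** The second preorder may depend on the symbol. Given preorders $\preceq_{2,b}$ for $b\in\Sigma$, use their intersection in the definition of $M$. Require strictness for every $b$ in (c), and for $b=a$ in (d). The same proof applies, with the exit of $u$ compared by $\preceq_{2,t(u)}$.

By Lemma 1, the four theorems of [1] are the following special cases. In each row the other preorder is full.

| Theorem in [1] | Relation | Choice | Case |
|---|---|---|---|
| 1 | $P(id,R)$, $R$ a strict order within $\subseteq^{dw}$ | $\preceq_1$ is $R\cup id$ | (b) |
| 2 | $P(R,id)$, $R$ a strict order within $\subseteq^{up}(id)$ | $\preceq_2$ is $R\cup id$ | (d) |
| 3 | $P(\sqsubset^{up}(W),\subseteq^{dw})$ | $\preceq_1$ is the preorder $\sqsubseteq^{up}(W)$ | (a) |
| 4 | $P(\subseteq^{up}(\sqsubseteq^{dw}),\sqsubset^{dw})$ | $\preceq_2$ is $\sqsubseteq^{dw}$ | (c) |

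In the third row, the downup condition says that runs from $W$-related states can be matched pointwise in $\sqsubseteq^{up}(W)$, so $W\subseteq M$. Choices of the same kind give the following stronger statements.

**Corollary 1.** The following relations are GFP.

1. The relation given by $p\subseteq^{ctx}(\sqsubseteq^{dw})\,p'$ and, for some $i$,
$$r_j\sqsubseteq^{dw}r'_j\ \ (j<i),\qquad r_i\sqsubset^{dw}r'_i,\qquad r_j\subseteq^{dw}r'_j\ \ (j>i).$$
2. $P(\sqsubset^{up}(S),\subseteq^{dw})$, where $S_a(i,j)$ is $id$ for $j<i$ and $\subseteq^{dw}$ for $j>i$.
3. $P(R,id)$, for every strict partial order $R$ contained in $\subseteq^{ctx}(id)$.

**Büchi acceptance.** For the next theorem only, trees may be infinite, and an accepting run must also visit a set $F$ infinitely often on every infinite branch. The *direct* versions of our downward and one-sided inclusions range over runs without this Büchi requirement. Instead, they demand $\pi(u)\in F\Rightarrow\pi'(u)\in F$ at every node.

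**Theorem 2.** Theorem 1 holds for Büchi automata on infinite trees or words if all inclusions are direct.

*Proof.* Fix an accepting run $\pi_0$ on $t$. Let $K$ be the set of runs on $t$ that start in $I$ and are in $F$ wherever $\pi_0$ is. It is a nonempty closed subset of the compact space $Q^{dom(t)}$, and all its members are accepting.

For $d\ge1$, order $K$ as before, using only the events of nodes of depth at most $d$. These nodes have finitely many labellings, so there is a maximal run. The exchange in the proof of Theorem 1 stays inside $K$. Hence this run uses no dominated transition at depth less than $d$.

The runs in $K$ with this last property form a nonempty closed set, which decreases with $d$. A run in the intersection of these sets survives pruning. ∎

**Classification of rules.** An *upward type* $\theta$ consists of a mode, either simulation or trace inclusion, and a standard side pattern. It defines a preorder $U_\theta$ on every automaton. Types are ordered componentwise, with simulation below trace inclusion, and with $id$ below $\sqsubseteq^{dw}$ below $\subseteq^{dw}$. If $\theta\le\theta'$, then $U_\theta\subseteq U_{\theta'}$.

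A *clause* for a symbol $a$ of rank $n$ is a tuple $\kappa=(a;X;Y_1,\dots,Y_n)$ with at least one strict entry, where
$$X\in\{id,\ U_\theta,\ U_\theta^<\}\text{ for some }\theta,\qquad Y_j\in\{id,\sqsubseteq^{dw},\sqsubset^{dw},\subseteq^{dw},\subset^{dw}\}.$$
It relates $p\to a(\vec r)$ to $p'\to a(\vec r\,')$ if $p\,X\,p'$ and $r_j\,Y_j\,r'_j$ for all $j$. The clause is *plain* if every $Y_j$ is $id$. It is *upward* if $X\ne id$, and then $\theta(\kappa)$, $S^\kappa$ and $U_\kappa$ denote its type, pattern and preorder.

A *rule* is a set of clauses and denotes the union of their relations. It is *sound* if it is GFP on every automaton. Here automata may use additional symbols of rank 0 and 1, for which the rule has no clauses.

We define two directed graphs on the positions of each symbol $a$.

- $N_a$ has an edge $i\to j$ if $S^\lambda_a(i,j)\ne id$ for some upward clause $\lambda$ of the rule.
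- $T_a$ has an edge $i\to j$ if $S^\lambda_a(i,j)$ is $\subseteq^{dw}$ for some upward clause $\lambda$ of the rule.

The clause $\lambda$, which may belong to any symbol, is a *witness* of the edge. Put
$$inc(\kappa)=\{j: Y_j\text{ is }\sqsubset^{dw}\},\qquad tr(\kappa)=\{j:Y_j\text{ is }\subseteq^{dw}\text{ or }\subset^{dw}\}.$$
A set of clauses for $a$ can be *ordered along* a graph $H$ if the positions have a linear order in which all edges of $H$ go forward, and each clause $\kappa$ has a position in $inc(\kappa)$ that precedes all of $tr(\kappa)$.

**Theorem 3.** A rule is sound if and only if at least one of the following holds.

- **(I)** It has no upward clause, and for each $a$, the clauses for $a$ without an entry $\subset^{dw}$ can be ordered along the edgeless graph.
- **(II)** Every clause has a strict $X$, every $N_a$ is acyclic, and clauses for the same symbol have comparable types. Moreover, for each non-plain clause $\kappa$, all clauses have simulation mode and type at most $\theta(\kappa)$.
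- **(III)** For each $a$, the clauses for $a$ can be ordered along $T_a$.

*Proof.* We prove sufficiency here. Necessity is proved in Appendix A.

(I) We first show that domination is acyclic. Along a cycle the language of each target would be constant, so no clause with an entry $\subset^{dw}$ could occur. In the given order of positions, every other clause strictly increases the tuple of targets in the lexicographic order induced by $\sqsubseteq^{dw}$. So there is no cycle.

Hence each transition can be replaced by a surviving one with the same source and symbol and with $\subseteq^{dw}$-larger targets. Induction on the height of trees shows that pruning preserves every $D(q)$.

(II) Order the positions of each $a$ topologically for $N_a$. Then all patterns compare left siblings by $id$. Let $\preceq_{2,a}$ be the reflexive transitive closure of the union of the relations $U_\kappa^<$, over the clauses $\kappa$ for $a$.

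This union is acyclic. Indeed, a cycle would lie within $U_\theta$ for the greatest type $\theta$ that it uses, and would contain a step of $U_\theta^<$. Hence each of these relations $U_\kappa^<$ is contained in $\prec_{2,a}$.

If all clauses are plain, let $\preceq_1$ be full. Otherwise all non-plain clauses have the same type $\theta$, and we let $\preceq_1$ be $U_\theta$. Every $U_\lambda$ is then a simulation contained in $\preceq_1$. In both situations Lemma 1 gives the condition on sources in Theorem 1. With Remark 1, plain clauses fall under (d), and the other clauses fall under (a).

(III) Use the given orders. Left siblings are then compared by $id$ or $\sqsubseteq^{dw}$. In each clause, the entries before the chosen position of $inc(\kappa)$ are contained in $\sqsubseteq^{dw}$. By Lemma 1, the rule is contained in the relation of Corollary 1(1). ∎

## 5 State Quotienting Techniques

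The quotient of $A$ by an equivalence replaces each state by its class, both in $I$ and in every transition. The equivalence is *good for quotienting* (GFQ) if this preserves the language.

The next theorem was known with $\subseteq^{up}(id)$ in place of $\subseteq^{ctx}(id)$ [1,2]. As in [7], we view a run of the modified automaton as a run of $A$ with jumps.

**Theorem 4.** Write $\le$ for the preorder $\subseteq^{ctx}(id)$. Every equivalence contained in $\le$ is GFQ. The language is also preserved by adding all transitions $p\to a(\vec r)$ for which $A$ has a transition $p'\to a(\vec r\,')$ with $p\le p'$ and $r'_j\le r_j$ for all $j$.

*Proof.* Neither operation loses a tree. Conversely, take an accepting run of either modified automaton on a closed tree $t$. At each node, choose a transition of $A$ that gave rise to the transition used there. This yields states $in(v)\le out(v)$, with $in(\varepsilon)\in I$, such that
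$$out(v)\to t(v)\big(in(v1),\dots,in(vn)\big)$$
is a transition of $A$ for each node $v$.

List the nodes $v_1,\dots,v_m$ in preorder, visiting children from right to left. Let $t_k$ be the restriction of $t$ to the first $k$ nodes. We claim that $A$ has an accepting run on $t_k$ that labels each dangling node $w$ by $in(w)$.

This is clear for $k=0$. For $k<m$, the tree $t_k$ is a one-sided context with hole $v_{k+1}$. By Definition 1, there is an accepting run with $out(v_{k+1})$ at the hole and unchanged labels at the other dangling nodes. Appending the chosen transition proves the claim for $k+1$. The case $k=m$ gives $t\in L(A)$. ∎

**Theorem 5.** Let $\theta$ be an upward type with pattern $S$. Then $U_\theta\cap U_\theta^{-1}$ is GFQ on all automata if and only if each graph $N_a=\{i\to j:S_a(i,j)\ne id\}$ is acyclic.

*Proof.* If the graphs are acyclic, order the positions topologically and apply Lemma 1 and Theorem 4.

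For the converse, we extend the binary counterexample in [1] to a simple cycle $i_1\to\dots\to i_k\to i_1$ of $N_a$. Indices are taken modulo $k$, and $k\ge2$. For $x,y\in\{0,1\}$, let the state $q_{xy}$ accept only the leaf $c_x$. For each $x\in\{0,1\}^k$ other than $1^k$, give a single initial state an $a$-transition with target $q_{x_lx_{l-1}}$ at each position $i_l$. All other positions hold one further state, which accepts $c_0$.

If position $i_l$ holds $q_{00}$ or $q_{10}$, then $x_{l-1}=0$. Flipping $x_l$ therefore gives another transition. The flip exchanges $q_{00}$ and $q_{10}$ at $i_l$. Its only other effect is to replace the target at $i_{l+1}$ by a downward simulation equivalent one. Hence $q_{00}$ and $q_{10}$ are equivalent under $\sqsubseteq^{up}(S)$, and so under $U_\theta$.

In the quotient, the transition for $x=0^k$ accepts the tree with $c_1$ at every position of the cycle and $c_0$ elsewhere. The original automaton rejects this tree. ∎

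## 6 Lookahead Simulations

Strictness in Theorem 1 refers only to $\preceq_1$ and $\preceq_2$. Each inclusion can therefore be replaced by any under-approximation. We adapt the lookahead games of [1,3].

Fix $k\ge1$. A *$k$-run* is a run on a tree whose labelled nodes have depth less than $k$ and whose dangling nodes have depth $k$.

**Lookahead downward simulation.** Let $L_\preceq$ be the largest relation with the following property. If $p\,L_\preceq\,q$, then each $k$-run $\pi$ from $p$ has an answer $\pi'$ from $q$ on a nonempty prefix of its tree. The answer must be $\preceq$-larger than $\pi$ wherever it is defined, and $L_\preceq$-larger at its dangling nodes. We write $L$ when $\preceq$ is full.

**Lookahead one-sided simulation.** Let $V_\preceq(R)$ be the largest relation such that each related pair $(p,q)$ satisfies $p\preceq q$ and $p\in I\Rightarrow q\in I$, and Duplicator can answer every move of Spoiler in the following round.

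- Spoiler gives a nonempty sequence of upward steps from $p$. It has length $k$, or is shorter and ends in $I$. He also gives a $k$-run from each right sibling along it.
- Duplicator chooses a nonempty initial segment of the sequence, and a possibly empty prefix of each right branch attached to the segment. She gives a run on the resulting tree with $q$ in place of $p$.
- Her states must be $\preceq$-larger along the segment, $V_\preceq(R)$-larger at its top, $R$-larger at its left siblings, and $L$-larger at the dangling nodes of its right branches.

**Proposition 1.** $L_\preceq$ is contained in $\subseteq^{dw}_\preceq$, and $V_\preceq(R)$ is contained in $\subseteq^{ctx}_\preceq(R)$. For fixed $k$ and bounded rank, both are computable in polynomial time from $A$, $\preceq$ and $R$.

*Proof.* For $L_\preceq$, use induction on height. Answer the first $k$ levels of the given run, and apply the induction hypothesis at the dangling nodes of the answer.

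For $V_\preceq(R)$, use induction on the depth $d$ of the hole. The conditions on $(p,q)$ settle $d=0$. Otherwise, play the first $\min(k,d)$ upward steps of the given run, with its right branches truncated. Complete the right branches of the answer using $L$, and apply the induction hypothesis at the top of the answer.

Moves and answers have bounded size, so there are polynomially many of them. Each greatest fixpoint is reached after at most $|Q|^2$ deletions of pairs. ∎

**A choice of preorder.** Let $\preceq_1$ be full. Let $\preceq_2$ compare states $q$ lexicographically by
$$\rho(q)=\big(|\{r:r\,L^+q\}|,\ |\{r:r\sqsubseteq^{dw}q\}|\big),$$
where $L^+$ is the transitive closure of $L$. Then $\sqsubseteq^{dw}$ is contained in $L_{\preceq_2}$, and $\sqsubset^{dw}$ is contained in $\prec_2$. With this choice, case (c) contains the relation of Theorem 4 of [1], and it permits lookahead on sources, side branches and targets at the same time.

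## 7 Separating Examples

**Proposition 2.** For each $N\ge3$ there is an automaton with $2N+1$ states that is unchanged by the pruning, quotienting and saturation rules of [1,2,5], even with exact trace inclusions. Two quotienting steps with lookahead 1 reduce it to three states.

*Proof.* Take an initial state $\iota$ and states $h_i,x_i$ for $1\le i\le N$. For all $i\ne j$, include the transitions
$$\iota\to a(h_i,x_j),\qquad h_i\to c_j,\qquad x_i\to d_j.$$
The downward languages are pairwise incomparable. The sets of siblings of the $h_i$ are pairwise incomparable, as are those of the $x_i$, and the two kinds of state occur at different positions. Hence $\subseteq^{dw}$ and $\subseteq^{up}(\subseteq^{dw})$ are both the identity, and none of the earlier rules has any effect.

For every $i$, the one-sided contexts accepted with $h_i$ at the hole are exactly $a(\Box,d_l)$ for $1\le l\le N$, because one can choose $j\notin\{i,l\}$. So all $h_i$ are equivalent under $\subseteq^{ctx}(id)$, and $V(id)$ detects this with $k=1$. After they are merged, all $x_j$ are upward simulation equivalent and can be merged too. ∎

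Pruning also gains on this example. Corollary 1(3), with $h_1<\dots<h_N$, deletes all transitions from $h_1,\dots,h_{N-2}$.

For words, regarded as unary trees with an end marker, there are no side branches. Ordered inclusion still gives a gain.

**Proposition 3.** For each $N\ge1$ there is a word automaton with $N+10$ states that is unchanged by the four pruning theorems of [1], their counterparts in [3], and forward or backward trace quotienting. Theorem 1 with lookahead 2, followed by removal of useless states, leaves nine states.

*Proof.* Let $\iota$ be initial and $\varphi$ final. For $i=1,2$ and $0\le j<N$, take the transitions
$$\iota\xrightarrow{c_1,c_2}g\xrightarrow{e}r_0,\qquad r_j\xrightarrow{b}r_{j+1},\qquad r_N\xrightarrow{e}h\xrightarrow{c_1,c_2}\varphi,\qquad g\xrightarrow{a}\varphi,\qquad\iota\xrightarrow{a}h,$$
$$\iota\xrightarrow{c_i,d_i}v_i\xrightarrow{e,f_i}z\xrightarrow{e,f_i}u_i\xrightarrow{c_i,d_i}\varphi,\qquad z\xrightarrow{b}z.$$
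Comparing first letters and word lengths shows that the only forward inclusions between distinct states are $r_j\subset z$. None of them is a simulation, since neither $u_1$ nor $u_2$ simulates $h$. The automaton is isomorphic to its reversal, so the same statements hold backward. Thus both quotients are trivial.

The only comparable pairs of distinct transitions are $r_j\xrightarrow{b}r_{j+1}$ and $z\xrightarrow{b}z$. Each of the four theorems needs identity or simulation at one end, so none applies.

With $k=2$, we have $r_j\,L\,z$ and $r_j\,V(id)\,z$. The function $\rho$ is larger at $z$ and constant elsewhere. Runs from $r_j$ avoid $z$, so $r_j\,L_{\preceq_2}\,z$. Case (c) now deletes every transition $r_j\xrightarrow{b}r_{j+1}$, and all $r_j$ become useless. ∎

## 8 Summary and Conclusion

For a single standard pattern $S$, Theorems 3 and 5 give the following exact conditions.

| Operation | Standard patterns covered by [1] | Correct exactly when |
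|---|---|---|
| $P(\sqsubset^{up}(S),Y)$, with $Y\in\{id,\sqsubseteq^{dw},\subset^{dw},\subseteq^{dw}\}$ | all $N_a$ edgeless | all $N_a$ acyclic |
| $P(\subset^{up}(S),id)$ | all $N_a$ edgeless | all $N_a$ acyclic |
| $P(X,\sqsubset^{dw})$, with $X$ upward, of either mode, strict or not | all $T_a$ edgeless | all $T_a$ acyclic |
| Upward quotienting, of either mode | all $N_a$ edgeless | all $N_a$ acyclic |

A constant pattern gives either no edges or all edges, which is why the acyclic cases do not appear in [1]. Theorem 1 also gives correct relations beyond the classified rules, through ordered and one-sided inclusions.

We have not implemented these techniques. Their effect on practical benchmarks, and good choices for the orders on positions and states, remain to be studied.

## Appendix A Counterexamples: Necessity in Theorem 3

Fix a rule for which (I), (II) and (III) all fail. We construct an automaton that loses a tree when it is pruned. All auxiliary symbols are fresh and have rank 0 or 1.

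### A.1 Counters

Let $\mathcal K$ be a set of clauses for a symbol of rank $n$, and let $H$ be an acyclic graph on its positions. A *move* consists of a clause $\kappa\in\mathcal K$ and a path $i_1\to\dots\to i_h$ in $H$. The path is either empty or meets $tr(\kappa)$ exactly in $i_1$.

The move acts on $x\in\mathbb N^n$ in two stages. It adds 1 to the coordinates in $inc(\kappa)$, and then resets the coordinates in $tr(\kappa)\cup\{i_1,\dots,i_h\}$ to 0. The next proof follows the familiar construction of lexicographic ranking functions in termination analysis.

**Lemma 2.** If $\mathcal K$ cannot be ordered along $H$, there is a finite nonempty set $E\subseteq\mathbb N^n$ such that each $x\in E$ is mapped into $E$ by some move.

*Proof.* Let $Z(\kappa)$ be the set of positions reachable in $H$ from $tr(\kappa)$, including $tr(\kappa)$ itself. Define
$$\mathcal K_0=\mathcal K,\qquad Z_k=\bigcup_{\kappa\in\mathcal K_k}Z(\kappa),\qquad\mathcal K_{k+1}=\{\kappa\in\mathcal K_k:inc(\kappa)\subseteq Z_k\}.$$

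Suppose that some $\mathcal K_k$ is empty. Let the level of a position $j$ be the least $k$ with $j\notin Z_k$. Levels do not decrease along edges. Order the positions by level, breaking ties topologically. A clause in $\mathcal K_k\setminus\mathcal K_{k+1}$ has a position in $inc(\kappa)$ of level at most $k$, while all of $tr(\kappa)$ has larger level. This orders $\mathcal K$ along $H$, a contradiction.

So the sequence stabilizes at a nonempty set of clauses. Starting from the zero vector, apply all moves of these clauses in a fixed cyclic order. Every incremented coordinate lies in $Z(\kappa)$ for one of these clauses. A shortest path from $tr(\kappa)$ gives a move that resets it, so it is reset in every round. The visited vectors therefore form a finite set $E$. ∎

**Lemma 3.** If the rule has no upward clause, it is unsound.

*Proof.* Since (I) fails, Lemma 2 applies to the edgeless graph and the clauses without $\subset^{dw}$ for some symbol $a$. Let $m\ge1$ bound the coordinates in $E$.

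For nonempty $J\subseteq\{0,\dots,m\}$, let the state $h_J$ accept the leaves $c_j$ with $j\in J$. For $0\le l\le m$, give a state $g_l$ the transitions $g_l\to e(h_J)$, where $J$ is a singleton or $J=\{0,\dots,l\}$. All $g_l$ have the same language, and $g_l\sqsubset^{dw}g_{l+1}$.

Give an initial state $\iota$ the transitions $\iota\to a(g_{x_1},\dots,g_{x_n})$ for $x\in E$. If a move maps $x$ to $x'\in E$, its clause makes the transition for $x'$ dominate the one for $x$. So all transitions from $\iota$ are deleted, and a nonempty language becomes empty. ∎

From now on, assume that the rule has an upward clause.

### A.2 Consequences of the failure of (III)

The *relaxed rule* replaces $X$ in each upward clause $\lambda$ by the reflexive relation $\sqsubseteq^{up}(S^\lambda)$. Under it, a transition may dominate itself.

**Lemma 4.** There are an automaton $C$ and a tree $s\in L(C)$ such that every accepting run on $s$ uses a transition dominated under the relaxed rule. Moreover, $C$ has a single initial state $\iota$, which is not a target.

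*Proof.* If some upward clause has no strict $Y_j$, then every transition with its symbol dominates itself. It suffices to take an automaton for one tree with this root symbol, with one state per node.

Otherwise, the symbols of all upward clauses have positive rank. Choose a closed tree $s_0$ that contains, for each upward clause $\lambda$, a node $u_\lambda$ labelled by the symbol of $\lambda$.

*Threads.* For each node $u$ of $s_0$, take a state $x_u$ with the single transition $x_u\to s_0(u)(x_{u1},x_{u2},\dots)$. Take also a state $y_u$ with a transition to the same right-hand side and a transition on a fresh leaf. Then $x_u\sqsubset^{dw}y_u$ and $x_u\subset^{dw}y_u$.

A *weak $\lambda$-thread* from a state $q$ is a copy of the transitions of the states $x_u$, for the prefixes $u$ of $u_\lambda$. It uses $q$ at the root, new states at the other prefixes, and the original states $x_u$ as all remaining targets. A *strong $\lambda$-thread* differs only in its last transition, whose $j$-th target is $y_{u_\lambda j}$ whenever the entry $Y_j$ of $\lambda$ is strict.

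Suppose that $q$ has a weak and $q'$ a strong $\lambda$-thread, and that $q\sqsubseteq^{up}(S^\lambda)\,q'$. Each new thread state has just one incoming transition, and corresponding states have the same siblings. By induction along the threads, corresponding states are related by $\sqsubseteq^{up}(S^\lambda)$. So the last transition of the weak thread is dominated under the relaxed clause $\lambda$.

*The main states.* For a number $m$ chosen below, take states $g_0,\dots,g_m$. Give $g_l$ a strong thread for every upward clause, and transitions on fresh leaves $d_0,\dots,d_l$. Then $g_l\sqsubset^{dw}g_{l+1}$.

For each upward $\lambda$, take a state $z_\lambda$ with a weak $\lambda$-thread. Let $z_\lambda$ also accept each tree in the finite set $(D(g_m)\setminus\{s_0\})\cup\{d_{m+1}\}$, using separate new states for each tree. All $g_l$ and $z_\lambda$ accept $s_0$, and $g_l\subset^{dw}z_\lambda$. The only run from $z_\lambda$ on $s_0$ uses its weak thread. We call the states $z_\lambda$ *bad*.

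Let $a$ be a symbol for which (III) fails. We add transitions $\iota\to a(w)$ for $w$ in a nonempty set $\mathcal W$ of tuples of states $g_l$ and $z_\lambda$. We need two properties.

- **(W1)** If $w\in\mathcal W$ and $w_i=z_\lambda$, then some $w'\in\mathcal W$ has $w'_i=g_0$ and $w_j\,S_a^\lambda(i,j)\,w'_j$ for all $j\ne i$.
- **(W2)** If $w\in\mathcal W$ has no bad entry, then $\iota\to a(w)$ is dominated under the relaxed rule.

Property (W1) gives $z_\lambda\sqsubseteq^{up}(S^\lambda)\,g_0$. So the run on $s_0$ from any bad state uses a dominated transition. Together with (W2), this proves the lemma for $s=a(s_0,\dots,s_0)$. It remains to construct $\mathcal W$.

*Suppose that $T_a$ has a cycle.* Take a simple cycle and $m=0$. For each of its edges $i\to j$, choose a witness $\lambda$ and include the tuple with $z_\lambda$ at $i$ and $g_0$ elsewhere. The tuple of the next edge establishes (W1), and (W2) is vacuous.

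*Suppose that $T_a$ is acyclic.* Apply Lemma 2 to $T_a$ and the clauses for $a$. Let $m$ exceed all coordinates in $E$. For $x\in E$, write $g_x=(g_{x_1},\dots,g_{x_n})$, and fix a move $(\kappa;i_1,\dots,i_h)$ that maps $x$ to some $x'\in E$.

Let $w^x$ have bad states on $tr(\kappa)$, the state $g_{x_j+1}$ at each $j\in inc(\kappa)$, and $g_{x_j}$ at all other positions $j$. *Firing* a position that holds a bad state replaces this state by $g_0$. If the position is $i_l$ with $l<h$, firing also places a bad state at $i_{l+1}$. For $l<h$, the bad state used at $i_l$ is $z_\lambda$ for a witness $\lambda$ of the edge $i_l\to i_{l+1}$. The other bad states are arbitrary.

Let $\mathcal W$ contain, for each $x\in E$, the tuples $g_x$ and $w^x$ and all tuples obtained from $w^x$ by firings. Firing establishes (W1), since every $g_l$ is $\subseteq^{dw}$-below every bad state. If a sequence of zero or more firings from $w^x$ leaves no bad entry, its result is $g_{x'}$. So every tuple in $\mathcal W$ without a bad entry is $g_x$ for some $x\in E$. Its transition is dominated by $\iota\to a(w^x)$ under the relaxed version of $\kappa$. This proves (W2). ∎

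We now return to the original rule. A *trap for a type $\theta$* is an automaton with two non-initial states $B,G$, a closed tree $s$, and some fresh unary *marker* symbols, with the following properties.

1. Both $B$ and $G$ accept $s$, and $G\sqsubset^{dw}B$ and $G\subset^{dw}B$.
2. The state $B$ is not a target, and initial states read only markers.
3. In every extension in which $B\,U_\theta\,G$, pruning leaves no run from $B$ on $s$.

An *extension* adds new states, possibly initial, and transitions without markers. These transitions have new sources, and their targets are new states, $B$ or $G$.

For a clause $\kappa$, let $w^\kappa$ be the tuple with $G$ where $Y_j=id$ and with $B$ elsewhere. By property 1, we have $G\,Y_j\,w^\kappa_j$ for all $j$.

**Lemma 5.** There is a trap for the type of $\sqsubseteq^{up}(id)$, and a trap for $\theta(\lambda)$ for every upward clause $\lambda$.

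*Proof.* Take $C$ and $s$ from Lemma 4. Make two non-initial copies $q^0,q^1$ of each state $q$. For each transition $p\to a(r_1,\dots,r_n)$ of $C$, include
$$p^0\to a(r_1^0,\dots,r_n^0),\qquad p^1\to a(r_1^{\beta_1},\dots,r_n^{\beta_n})\quad\text{for all }\beta\in\{0,1\}^n.$$
Each copy is downward simulation equivalent to its original. Put $B=\iota^0$ and $G=\iota^1$, and give $B$ a transition on a fresh leaf. This affects no other state, since $\iota$ is not a target. Add an initial state $\mu$, a marker $e$, and transitions $\mu\to e(q^1)$ for all $q$. Properties 1 and 2 hold.

Consider an extension with $B\sqsubseteq^{up}(id)\,G$. For every standard $S$ and $\beta\in\{0,1\}$, we claim that
$$q\sqsubseteq^{up}(S)\,q'\text{ in }C\quad\Longrightarrow\quad q^\beta\sqsubseteq^{up}(S)\,(q')^1\text{ in the extension}.$$
We check that adding these pairs to $\sqsubseteq^{up}(S)$ gives an upward simulation.

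If $q=\iota$, then $q'=\iota$, and the pair is already related. Otherwise, an upward step from $q^\beta$ is a marker step or a copy of a step of $C$. A marker step is also available from $(q')^1$. For a copied step, take the matching step in $C$. Give its source and its distinguished target the superscript 1, and give its other targets the superscripts used in the step being matched. This transition exists and satisfies all side conditions, including those equal to $id$. Its source forms one of the added pairs with the source of the given step. The claim follows.

The state $(q')^1$ has an incoming marker transition, and $q^0$ has none. So for $\beta=0$ the relation in the claim is strict, in both modes.

A run from $B$ on $s$ uses only copies with superscript 0, and projects to an accepting run of $C$. The projection uses some $p\to a(\vec r)$ that is dominated by $p'\to a(\vec r\,')$ under a relaxed clause. Give all targets the superscript 0. Under the original clause, the transition from $p^0$ is then dominated by the copy with source $(p')^1$ if the clause is upward, and by the copy with source $p^0$ otherwise. This proves property 3.

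Now let $\lambda$ be an upward clause for a symbol $b$ of rank $n$. Add states $B',G'$ with transitions $B'\to b(w)$ and $G'\to b(w)$ for all $w\in\{B,G\}^n$. Give $B'$ a fresh leaf. Add an initial state with a transition to $G'$ on a new marker. For $B'$, $G'$ and $s'=b(s,\dots,s)$, properties 1 and 2 hold.

In any extension we have $B\sqsubseteq^{up}(id)\,G$, because all tuples are present. So a surviving run from $B'$ on $s'$ must start with $B'\to b(G,\dots,G)$. If $B'\,U_\lambda\,G'$, the new marker makes this relation strict. That transition is then dominated by $G'\to b(w^\lambda)$, which proves property 3. ∎

### A.3 Separating upward types

**Lemma 6.** If $\theta\not\le\theta'$, there is an automaton with non-initial states $p,p'$ that have no outgoing transitions, such that
$$p\sqsubseteq^{up}(id)\,p',\qquad p'\,U_\theta\,p,\qquad\text{not }\ p'\,U_{\theta'}\,p.$$
These relations persist when further automata are attached below $p$ and $p'$.

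*Proof.* Use a single initial state $o$. Let $S$ and $S'$ be the patterns of $\theta$ and $\theta'$.

Suppose first that some entry $S_b(i,j)$ exceeds $S'_b(i,j)$. Choose states $x,y$ with nonempty languages that are related by the first entry but not by the second. If the second entry is $id$, take two states that accept the same leaf. Otherwise take $x=g_1$ and $y=g_0$ from the construction in Lemma 3. Give $o$ three $b$-transitions, with the following targets:

- $p$ at $i$, and $y$ elsewhere;
- $p'$ at $i$, and $y$ elsewhere;
- $p'$ at $i$, $x$ at $j$, and $y$ elsewhere.

The first two give steps that match each other. The third step is matched by the first under $S$, but not under $S'$.

If there is no such entry, then $\theta$ has trace mode and $\theta'$ has simulation mode. Use the transitions
$$o\to f(u_1),\quad o\to f'(u_2),\quad o\to f(u_3),\quad o\to f'(u_3),$$
$$u_1\to f(p),\quad u_2\to f(p),\quad u_3\to f(p').$$
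The states $p$ and $p'$ have the same upward traces. The state $u_3$ upward simulates $u_1$ and $u_2$, but neither of them simulates $u_3$.

In both constructions $p$ and $p'$ never occur as side branches of these upward steps. So their outgoing transitions do not affect the stated relations. ∎

### A.4 Consequences of the failure of (II)

Since (II) fails, one of the following cases applies. In each case we assume that the earlier ones do not. Cases 2 and 3 generalize counterexamples from Figure 1 of [1]. No lost tree has a marker at its root, so the initial states inside traps cannot accept it.

**Case 1: some clause $\kappa$ has a non-strict $X$.** Let $a$ be its symbol. Extend the trap for $\sqsubseteq^{up}(id)$ by an initial state $o$ and transitions $o\to a(w)$ for all $w\in\{B,G\}^n$. Then $B\sqsubseteq^{up}(id)\,G$, so $B$ loses $s$. The transition $o\to a(G,\dots,G)$ is dominated by $o\to a(w^\kappa)$. Hence $a(s,\dots,s)$ is lost.

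**Case 2: some $N_a$ has a cycle.** Take a simple cycle $i_1\to\dots\to i_k\to i_1$, and let $\lambda_l$ witness the edge leaving $i_l$. Take traps $(B_l,G_l,s_l)$ for the types $\theta(\lambda_l)$, with disjoint states and markers.

For each $l$, give a new initial state $o$ an $a$-transition with $B_l$ at $i_l$ and with $G_h$ at $i_h$ for $h\ne l$. All other positions hold one state that accepts a fresh leaf $c$.

The step from $B_l$ is matched by the step from $G_l$ in the next transition of the cycle. The only changed sibling goes from $G_{l+1}$ to $B_{l+1}$, and $G_{l+1}\sqsubseteq^{dw}B_{l+1}$. So $B_l\,U_{\lambda_l}\,G_l$, and every $B_l$ loses $s_l$. The tree with root $a$, with $s_l$ at each $i_l$ and $c$ elsewhere, is lost.

**Case 3: some clause $\kappa$ is not plain, and some clause $\lambda$ has trace mode.** Let $a$ be the symbol of $\kappa$. Extend a trap for $\theta(\lambda)$ by an initial state $o$ and the transitions
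$$o\to f(p),\quad o\to f(p'),\quad o\to f'(p'),\quad o\to f'(p''),\quad p'\to a(w^\kappa),$$
$$p\to a(w),\quad p''\to a(w)\qquad\text{for all }w\in\{B,G\}^n.$$

An upward sequence from $B$ can be matched from $G$ with the same siblings. Use $p''$ if the sequence continues with $f'$, and use $p$ otherwise. So $B\,U_\lambda\,G$, and $B$ loses $s$.

We also have $p\,U_\kappa^<\,p'$, so $p\to a(G,\dots,G)$ is deleted. The tuple $w^\kappa$ contains $B$, because $\kappa$ is not plain. Thus neither $p$ nor $p'$ retains $a(s,\dots,s)$, and the tree $f(a(s,\dots,s))$ is lost.

**Case 4: some clause $\kappa$ is not plain, and $\theta(\lambda)\not\le\theta(\kappa)$ for some $\lambda$.** All modes are now simulation. Use the first construction of Lemma 6, with $\theta=\theta(\lambda)$ and $\theta'=\theta(\kappa)$. Let $a$ be the symbol of $\kappa$. Attach a trap for $\theta(\lambda)$ by $p'\to a(w^\kappa)$ and by $p\to a(w)$ for all $w\in\{B,G\}^n$.

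Since $p'\,U_\lambda\,p$, every step from $B$ is matched by a step from $G$ to $p$. Hence $B\,U_\lambda\,G$. Also $p\,U_\kappa^<\,p'$. As in Case 3, both $p$ and $p'$ lose $a(s,\dots,s)$. The tree with root $b$, with this subtree at $i$ and a tree from $D(y)$ elsewhere, is lost.

**Case 5: two clauses $\kappa,\lambda$ for a symbol $a$ have incomparable types.** Both are plain, since Case 4 does not apply. Apply Lemma 6 twice, with disjoint states. The pair $(\theta,\theta')=(\theta(\lambda),\theta(\kappa))$ gives states $p_1,p'_1$, and the reverse pair gives $p_2,p'_2$. With fresh symbols $f_1,f_2$, add
$$p_1\to f_1(q),\quad p'_2\to f_2(q),\quad p'_1\to f_1(q'),\quad p_2\to f_2(q').$$

Then $q\,U_\kappa\,q'$, because $p_1\,U_\kappa\,p'_1$ and $p'_2\,U_\kappa\,p_2$. The converse fails, because $p'_1\,U_\kappa\,p_1$ fails. So $q\,U_\kappa^<\,q'$, and by symmetry $q'\,U_\lambda^<\,q$.

Finally, add $q\to a(r,\dots,r)$ and $q'\to a(r,\dots,r)$, where $r$ is a new state that accepts a leaf. The language is nonempty, and every accepting run on a closed tree uses one of these two transitions. They dominate each other, so pruning makes the language empty.

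In every case the rule is unsound. This completes the proof of Theorem 3. ∎
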